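\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title{A Short Proof of the Multistability Theorem for Reaction Networks with One-Dimensional Stoichiometric Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a mass-action network with a one-dimensional stoichiometric subspace whose maximum number $N$ of positive steady states is finite. Tang and Zhang proved that its maximum number of stable positive steady states is $\frac N2$ for even $N$, and gave a condition that decides between $\frac{N-1}{2}$ and $\frac{N+1}{2}$ for odd $N$. We give a short, self-contained proof of the whole theorem, with the same condition. The analysis of multiple roots in the original proof is replaced by one count of the solutions of $|R(t)|=\epsilon$ for a rational function $R$. The same count proves the Nondegeneracy Conjecture for these networks.
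\end{abstract}

\noindent\textbf{Key words.} reaction networks, mass-action kinetics, multistationarity, multistability, nondegeneracy

\smallskip
\noindent\textbf{AMS subject classifications.} 92C40, 92C45

\section{Introduction}\label{sec:intro}
This paper concerns the following question about reaction networks with mass-action kinetics.

\begin{question}\label{q:main}
If the maximum number of positive steady states of a network is known, what is its maximum number of stable positive steady states?
\end{question}

A network can act as a switch when it has two stable steady states in one stoichiometric compatibility class. Steady states are usually easier to count than to test for stability, so one would like to deduce the second number from the first.

Joshi and Shiu \cite{JS} studied both numbers for small networks. They conjectured that a finite maximum number of positive steady states is always attained by nondegenerate ones (the Nondegeneracy Conjecture). Further small networks were treated by Shiu and de Wolff \cite{SW} and by Tang and Xu \cite{TX}. For all networks with one-dimensional stoichiometric subspaces, Tang and Zhang answered Question~\ref{q:main} and proved the conjecture \cite[Theorems 3.4 and 6.1]{TZ}. Later work studies which of these networks are multistationary \cite{TLZ,PV}, determines which two-reaction networks are multistable \cite{LTZ}, and obtains two nondegenerate steady states in any dimension under additional hypotheses \cite{FHP}. We know of no proof of the theorem of Tang and Zhang other than the original one, which passes through more than twenty auxiliary statements.

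The present paper contains the following.
\begin{itemize}
\item[\textbf{(1)}] A proof of that theorem at full strength (Theorem~\ref{thm:main}) from three short lemmas. It uses only elementary calculus and linear algebra.
\item[\textbf{(2)}] Proofs, from the same lemmas, of its two corollaries and of the one-dimensional case of the Nondegeneracy Conjecture (Theorem~\ref{thm:nc}).
\item[\textbf{(3)}] A network that answers the question raised in \cite[Section 8]{TZ} (Example~\ref{ex:both}).
\end{itemize}

The positive steady states in a compatibility class correspond to zeros of a univariate polynomial $q$ in an interval $(a,M)$, and the condition in the theorem is the sign of $q(a)$. There are two difficulties: $q$ may have multiple zeros, and $q(a)$ might vanish. In \cite{TZ} they are handled separately, using Taylor expansions at zeros of even and of odd multiplicity. We handle both at once. Varying one rate constant turns the equation $q=0$ into $R=\epsilon$ for a rational function $R$. If $N$ is the maximum number of positive steady states, then $|R|=\epsilon$ has at most $2N$ solutions. If $q$ has $N$ zeros, then each of them supplies one solution on its left and one on its right, whatever its multiplicity. So each of the equations $R=\pm\epsilon$ has exactly $N$ solutions, and no solution is left over for a zero at $a$.

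Three ideas are taken from \cite{TZ}: the polynomial $q$, solving for one suitable rate constant, and changing the total constants of the species that do not affect $q$ \cite[Section 5.5 and Lemma 7.1]{TZ}. The alternation of stability along a compatibility class is a classical fact about scalar differential equations, used in this setting in \cite{JS,TX}. Perturbations of multiple roots appear earlier in \cite{SW}. The closest precursor of our count is the proof of \cite[Theorem 6.1]{TZ}, which chooses a perturbation that splits at least half of the zeros of even multiplicity. Counting the preimages of nearby values is itself a standard device of real analysis. Our contribution is to show that it makes all reasoning about multiplicities unnecessary here.

Section~\ref{sec:back} fixes the terminology, and Section~\ref{sec:main} states the results. The counting lemma is in Section~\ref{sec:uni}, and the reduction to the polynomial $q$ is in Section~\ref{sec:dim1}. They are combined in Section~\ref{sec:nc}. Section~\ref{sec:mstab} proves the main theorem and its corollaries, and Section~\ref{sec:dis} contains closing remarks.

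\section{Background}\label{sec:back}
\subsection{Chemical reaction networks}
A \emph{network} $G$ on the species $X_1,\dots,X_s$ is a list of reactions
\[
\alpha_{1j}X_1+\dots+\alpha_{sj}X_s\;\longrightarrow\;\beta_{1j}X_1+\dots+\beta_{sj}X_s,\qquad j=1,\dots,m,
\]
where $\alpha_j=(\alpha_{ij})_i$ and $\beta_j=(\beta_{ij})_i$ are distinct vectors in $\mathbb Z_{\ge0}^s$. A \emph{rate-constant vector} $\kappa\in\R^m_{>0}$ determines the mass-action system
\[
\dot x\;=\;f(\kappa;x)\;:=\;\sum_{j=1}^m\kappa_j\Big(\prod_{i=1}^s x_i^{\alpha_{ij}}\Big)(\beta_j-\alpha_j).
\]
The vectors $\beta_j-\alpha_j$ span the \emph{stoichiometric subspace} $S$. A \emph{stoichiometric compatibility class} is the intersection of $\R^s_{\ge0}$ with a translate of $S$. Once a matrix $W$ with independent rows and kernel $S$ is chosen, these classes are the sets $\cP_c=\{x\in\R^s_{\ge0}\mid Wx=c\}$, and $c$ is called the \emph{total-constant vector}.

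\subsection{Multistationarity and multistability}
A \emph{positive steady state} is a point $x\in\R^s_{>0}$ with $f(\kappa;x)=0$. It is \emph{nondegenerate} if the Jacobian matrix $\mathrm{Jac}_f(x)$ maps $S$ onto $S$. It is \emph{stable} if, in addition, every nonzero eigenvalue of $\mathrm{Jac}_f(x)$ has negative real part.

We write $cap_{pos}(G)$ for the largest number of positive steady states in $\cP_c$, over all pairs $(\kappa,c)$. Counting only the nondegenerate ones gives $cap_{nondeg}(G)$, and counting only the stable ones gives $cap_{stab}(G)$. Thus $cap_{stab}(G)\le cap_{nondeg}(G)\le cap_{pos}(G)$. The network is \emph{multistationary} if $cap_{pos}(G)\ge2$, and \emph{multistable} if $cap_{stab}(G)\ge2$.

\section{Main Result}\label{sec:main}
We first set up the notation of \cite[Section 3]{TZ}, which the statement requires. Let $\dim S=1$.

\begin{assumption}\label{as:1}
The species are labelled so that $\beta_{11}\ne\alpha_{11}$.
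\end{assumption}

Take the conservation laws in the form $(\beta_{i1}-\alpha_{i1})x_1-(\beta_{11}-\alpha_{11})x_i=c_{i-1}$ for $2\le i\le s$. Then $\cP_c$ is the nonnegative part of the line $x=At+B$, $t\in\R$, where
\[
A_i:=\frac{\beta_{i1}-\alpha_{i1}}{\beta_{11}-\alpha_{11}},\qquad
B_1:=0,\qquad B_i:=-\frac{c_{i-1}}{\beta_{11}-\alpha_{11}}\quad(i\ge2).
\]
Since $A$ spans $S$ and $A_1=1$, every reaction satisfies
\begin{equation}\label{eq:parallel}
\beta_j-\alpha_j=(\beta_{1j}-\alpha_{1j})A,\qquad \beta_{1j}-\alpha_{1j}\ne0 .
\end{equation}
A class without positive points has no positive steady states, so we consider only those $c$ for which $\cP_c$ contains a positive point.

Let $\cJ:=\{i\mid A_i\ne0\}$. For $i\notin\cJ$ we have $B_i>0$. For $i\in\cJ$, put
\[
Y_i(t):=\frac{A_it+B_i}{|A_i|}.
\]
Call $i,k\in\cJ$ equivalent if $Y_i$ and $Y_k$ have the same root. In that case $Y_i=Y_k$, because both have slope $\pm1$ and they are positive at a common point. Write $[k]$ for the equivalence class of $k$, and let $\cK$ be a set of representatives containing $1$. For $k\in\cK$ and $1\le j\le m$, define
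\[
\varphi_k:=\min_{1\le j\le m}\sum_{i\in[k]}\alpha_{ij},\qquad
\gamma_{kj}:=\sum_{i\in[k]}\alpha_{ij}-\varphi_k,\qquad
\cC_j:=\prod_{i\in\cJ}|A_i|^{\alpha_{ij}}\prod_{i\notin\cJ}B_i^{\alpha_{ij}}>0 .
\]
Let $\cH:=\{k\in\cK\mid \gamma_{kj}\neq0\text{ for some }j\}$. We shall study the polynomial
\begin{equation}\label{eq:q}
q(\kappa;t):=\sum_{j=1}^m\kappa_jp_j(t),\qquad\text{where}\quad
p_j(t):=(\beta_{1j}-\alpha_{1j})\,\cC_j\prod_{k\in\cH}Y_k(t)^{\gamma_{kj}},
\end{equation}
on the nonempty open interval
\[
I:=\{t\in\R\mid Y_k(t)>0\text{ for all }k\in\cH\}.
\]

\begin{assumption}\label{as:2}
If $\cH\ne\emptyset$, the species are labelled so that $1\in\cH$.
\end{assumption}

Two species in $\cJ$ are equivalent exactly when their concentrations vanish at the same point of the line, and this does not depend on the labels. So we can meet both assumptions by giving the label $1$ to any species in $\cH$. The choice may vary with the compatibility class, and the proofs below hold for every choice.

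Suppose $\cH\neq\emptyset$. Since $Y_1(t)=t$, we have $I=(a,M)$ with $0\le a<M\le+\infty$. The $Y_k$ with $k\in\cH$ have distinct roots, so there is exactly one $\tau\in\cH$ with $Y_\tau(a)=0$. Hence $a=-B_\tau/A_\tau$, $A_\tau>0$, and
\begin{equation}\label{eq:Ypos}
Y_k>0\ \text{ on }[a,M)\quad\text{for all }k\in\cH\setminus\{\tau\}.
\end{equation}
The set $\cL:=\{j\mid\gamma_{\tau j}=0\}$ is nonempty by the definition of $\varphi_\tau$, and
\begin{equation}\label{eq:qa}
q(\kappa;a)=\sum_{j\in\cL}(\beta_{1j}-\alpha_{1j})\,\kappa_j\,\cC_j\prod_{k\in\cH\setminus\{\tau\}}\Big(\frac{B_k}{|A_k|}-\frac{A_k}{|A_k|}\frac{B_\tau}{A_\tau}\Big)^{\gamma_{kj}}.
\end{equation}
The two parameter sets in the theorem are
\begin{align*}
\cW&:=\{(\kappa,c)\mid \cP_c\text{ contains }cap_{pos}(G)\text{ positive steady states for }\kappa\},\\
\cB&:=\{(\kappa,c)\mid \cH\ne\emptyset\text{ and }q(\kappa;a)>0\}.
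\end{align*}
In \cite{TZ}, the set $\cB$ is defined by the positivity of the right-hand side of \eqref{eq:qa}. The requirement $\cH\ne\emptyset$ only says that this expression is defined. When $0<cap_{pos}(G)<+\infty$, it holds on all of $\cW$ by Lemma~\ref{lm:reduce}(c).

\begin{theorem}[{\cite[Theorem 3.4]{TZ}}]\label{thm:main}
Let $G$ be a network with $\dim S=1$ and $N:=cap_{pos}(G)<+\infty$.
\begin{itemize}
\item[(a)] If $N$ is even, then $cap_{stab}(G)=\frac N2$.
\item[(b)] If $N$ is odd, then
\[
cap_{stab}(G)=\begin{cases}\frac{N-1}{2}&\text{if }\cW\cap\cB=\emptyset,\\[2pt] \frac{N+1}{2}&\text{if }\cW\cap\cB\ne\emptyset.\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{corollary}[{\cite[Corollary 3.5]{TZ}}]\label{cor:both}
Under the hypotheses of Theorem~\ref{thm:main}, some pair $(\kappa,c)$ gives $cap_{pos}(G)$ positive steady states in $\cP_c$, of which $cap_{stab}(G)$ are stable.
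\end{corollary}

\begin{corollary}[{\cite[Corollary 3.6]{TZ}}]\label{cor:two}
Let $G$ have two reactions and $cap_{pos}(G)<+\infty$. Then the conclusions of Theorem~\ref{thm:main} hold with the inequality $q(\kappa;a)>0$ in the definition of $\cB$ replaced by
\[
(\gamma_{\tau2}-\gamma_{\tau1})(\beta_{\tau1}-\alpha_{\tau1})>0 .
\]
When $[\tau]=\{\tau\}$, the first factor equals $\alpha_{\tau2}-\alpha_{\tau1}$.
\end{corollary}

\begin{example}\label{ex:both}
The following variant of \cite[Example 3.8]{TZ} shows that $\cW$ can meet both $\cB$ and its complement:
\begin{align*}
2X_1+3X_2+X_3&\xrightarrow{\kappa_1}3X_1+2X_2,& 2X_1+3X_2+X_3&\xrightarrow{\kappa_2}X_1+4X_2+2X_3,\\
X_1+X_2+2X_3&\xrightarrow{\kappa_3}2X_1+X_3,& X_1+X_2+2X_3&\xrightarrow{\kappa_4}2X_2+3X_3,\\
X_1+X_2+X_3&\xrightarrow{\kappa_5}2X_1.
\end{align*}
Here $A=(1,-1,-1)$. On the line $x=(t,\,B_2-t,\,B_3-t)$ we have
\[
f_1=x_1x_2x_3\,\big[(\kappa_1-\kappa_2)\,t(B_2-t)^2+(\kappa_3-\kappa_4)(B_3-t)+\kappa_5\big].
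\]
The bracket is a linear combination of polynomials of degrees $3$, $1$ and $0$, and $\kappa_5>0$. So it is never the zero polynomial, and $cap_{pos}(G)\le3$. If $B_2$ and $B_3$ are positive and distinct, then $\cH=\{1,2,3\}$, $I=(0,\min\{B_2,B_3\})$, and the bracket is $q$. Consider two choices of parameters.
\begin{itemize}
\item For $\kappa=(2,1,1,12,17)$ and $c=(-6,-7)$, we get $I=(0,6)$ and $q=(t-3)(t-4)(t-5)$, so $q(\kappa;0)=-60$.
\item For $\kappa=(1,2,12,1,4)$ and $c=(-6,-\frac{56}{11})$, we get $I=(0,\frac{56}{11})$ and $q=-(t-3)(t-4)(t-5)$, so $q(\kappa;0)=60$.
\end{itemize}
Both give three positive steady states, so $cap_{pos}(G)=3$. The first pair lies in $\cW\setminus\cB$ and the second in $\cW\cap\cB$. Theorem~\ref{thm:main} gives $cap_{stab}(G)=2$. By Lemma~\ref{lm:reduce}(b), all these steady states are nondegenerate, and the stable ones are at $t=4$ for the first pair and at $t=3,5$ for the second.
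\end{example}

\section{Univariate Polynomials}\label{sec:uni}
The next lemma is the main step of the proof. Throughout the paper, zeros are counted without multiplicity, and a prime denotes $d/dt$.

\begin{lemma}\label{lm:count}
Let $a\in\R$, $a<M\le+\infty$, and let $p,q\in\R[t]$, where $p$ has no zero in $[a,M)$. Suppose that $q$ has exactly $N$ zeros in $(a,M)$, with $1\le N<+\infty$, and that $q-\epsilon p$ has at most $N$ zeros in $(a,M)$ whenever $|\epsilon|$ is small enough. Then $q(a)\ne0$, and for all small enough $\epsilon>0$ the polynomial $q-\epsilon p$ has exactly $N$ zeros in $(a,M)$, all of them simple.
\end{lemma}

\begin{proof}
The function $R:=q/p$ is continuous on $[a,M)$. Let $z_1,\dots,z_N$ be its zeros in $(a,M)$. Choose $\delta>0$ so that the $2N+1$ intervals
\[
(a,a+\delta),\qquad (z_i-\delta,z_i),\qquad (z_i,z_i+\delta)\qquad(1\le i\le N)
\]
are disjoint and contained in $(a,M)$. None of them contains a zero of $R$. If $R$ vanishes at an endpoint of one of them, then $|R|$ takes every small enough positive value on it, by the intermediate value theorem. So for all small $\epsilon>0$, the equation $|R|=\epsilon$ has at least $2N$ solutions in $(a,M)$, and at least $2N+1$ if $q(a)=0$. By hypothesis, each of the equations $R=\epsilon$ and $R=-\epsilon$ has at most $N$ solutions there. Hence $q(a)\ne0$, and each equation has exactly $N$ solutions.

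The rational function $R$ is not constant, so $R'$ has finitely many zeros. Thus no small enough $\epsilon>0$ is a critical value of $R$. For such $\epsilon$, we have $(q-\epsilon p)'=pR'\ne0$ wherever $R=\epsilon$.
\end{proof}

\section{Networks with One-Dimensional Stoichiometric Subspaces}\label{sec:dim1}
The interval $I$ may be larger than the interval on which $At+B$ is positive. We make up for this by translating the line. Fix $c$, and with it all the notation of Section~\ref{sec:main}. For $\rho\ge0$ and $k\in\cK$, put
\[
Z_k:=\begin{cases}Y_k&\text{if }k\in\cH,\\ Y_k+\rho&\text{if }k\notin\cH,\end{cases}
\qquad\text{and}\qquad
x_i(t;\rho):=\begin{cases}|A_i|\,Z_k(t)&\text{if }i\in[k],\\ B_i&\text{if }i\notin\cJ.\end{cases}
\]
The map $t\mapsto x(t;\rho)$ has constant derivative $A$. So it maps the open interval
\[
D_\rho:=\{t\in\R\mid Z_k(t)>0\text{ for all }k\in\cK\}
\]
bijectively onto the positive part of a compatibility class. For $\rho=0$ this class is $\cP_c$.

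\begin{lemma}\label{lm:reduce}
Let $\dim S=1$, and let $\kappa$ be any rate-constant vector.
\begin{itemize}
\item[(a)] The intervals $D_\rho$ increase with $\rho$, and their union is $I$.
\item[(b)] For $t\in D_\rho$, the point $x(t;\rho)$ is a steady state if and only if $q(\kappa;t)=0$. Such a steady state is nondegenerate if and only if $q'(\kappa;t)\ne0$, and stable if and only if $q'(\kappa;t)<0$.
\item[(c)] Suppose $cap_{pos}(G)=N<+\infty$. Then $q(\kappa;\cdot)$ has at most $N$ zeros in $I$. Moreover, if $\cP_c$ contains a positive steady state, then $\cH\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This holds because $D_\rho=\{t\in I\mid Y_k(t)>-\rho\text{ for all }k\in\cK\setminus\cH\}$.

(b) By \eqref{eq:parallel}, we have $f=f_1A$. At $x(t;\rho)$, the monomial $\prod_i x_i^{\alpha_{ij}}$ equals $\cC_j\prod_{k\in\cK}Z_k(t)^{\varphi_k+\gamma_{kj}}$. Since $\gamma_{kj}=0$ for $k\notin\cH$,
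\[
g(t):=f_1\big(\kappa;x(t;\rho)\big)=q(\kappa;t)\prod_{k\in\cK}Z_k(t)^{\varphi_k}.
\]
The last product is positive on $D_\rho$. So $g$ and $q$ have the same zeros there, and at each zero $g'$ and $q'$ have the same sign. The matrix $\mathrm{Jac}_f=A(\nabla f_1)^{\top}$ has image in $S=\R A$, and by the chain rule it sends $A$ to $g'(t)A$. Hence it maps $S$ onto $S$ exactly when $g'(t)\ne0$, and in that case $g'(t)$ is its only nonzero eigenvalue.

(c) By (a), any $N+1$ zeros in $I$ would lie in a common $D_\rho$. By (b), they would give $N+1$ positive steady states in one compatibility class, which is impossible. If $\cH=\emptyset$, then $q(\kappa;\cdot)$ is constant. Having finitely many zeros, it has none, so $\cP_c$ contains no positive steady state.
\end{proof}

\section{Nondegeneracy Conjecture}\label{sec:nc}
The two lemmas above settle the conjecture of \cite{JS} in dimension one.

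\begin{theorem}[{\cite[Theorem 6.1]{TZ}}]\label{thm:nc}
If $\dim S=1$ and $cap_{pos}(G)<+\infty$, then $cap_{nondeg}(G)=cap_{pos}(G)$.
\end{theorem}

We prove a more precise statement, which also controls the sign at $a$.

\begin{lemma}\label{lm:witness}
Let $\dim S=1$, $1\le N=cap_{pos}(G)<+\infty$, and $(\kappa,c)\in\cW$. Then $q(\kappa;a)\ne0$. Moreover, there is a rate-constant vector $\tilde\kappa$ such that $q(\tilde\kappa;\cdot)$ has exactly $N$ zeros in $I$, all simple, and $q(\tilde\kappa;a)$ has the same sign as $q(\kappa;a)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:reduce}, $\cH\ne\emptyset$ and $q(\kappa;\cdot)$ has exactly $N$ zeros in $I=(a,M)$. Pick $\ell\in\cL$. By \eqref{eq:parallel}, \eqref{eq:q} and \eqref{eq:Ypos}, the polynomial $p_\ell$ has no zero in $[a,M)$. For $|\epsilon|<\kappa_\ell$, let $\tilde\kappa$ be the rate-constant vector obtained from $\kappa$ by replacing $\kappa_\ell$ with $\kappa_\ell-\epsilon$. Then
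\[
q(\tilde\kappa;\cdot)=q(\kappa;\cdot)-\epsilon p_\ell
\]
has at most $N$ zeros in $I$, by Lemma~\ref{lm:reduce}(c). Lemma~\ref{lm:count} now gives $q(\kappa;a)\neq0$, and $N$ simple zeros for all small $\epsilon>0$. For small $\epsilon$ the sign at $a$ is unchanged, by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
We may assume $N=cap_{pos}(G)\ge1$. Apply Lemma~\ref{lm:witness} to any pair in $\cW$. For large $\rho$, the $N$ simple zeros of $q(\tilde\kappa;\cdot)$ lie in $D_\rho$. By Lemma~\ref{lm:reduce}(b), they give $N$ nondegenerate positive steady states in one compatibility class.
\end{proof}

\section{Multistability}\label{sec:mstab}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $N=0$ is trivial, so let $N\ge1$. Put $K:=\lceil N/2\rceil$ if $\cW\cap\cB\ne\emptyset$, and $K:=\lfloor N/2\rfloor$ otherwise. Both parts of the theorem say that $cap_{stab}(G)=K$.

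\emph{Lower bound.} Choose $(\kappa,c)\in\cW$, and choose it in $\cB$ if possible. Take $\tilde\kappa$ from Lemma~\ref{lm:witness}. The $N$ zeros of $q(\tilde\kappa;\cdot)$ in $I$ are simple, so the derivative alternates in sign along them. It is therefore negative at $\lfloor N/2\rfloor$ or more of them. If $(\kappa,c)\in\cB$, then $q(\tilde\kappa;a)>0$. In this case the derivative is negative at the first zero, and hence at $\lceil N/2\rceil$ zeros. Taking $\rho$ large in Lemma~\ref{lm:reduce}, we obtain a compatibility class with $N$ positive steady states, at least $K$ of them stable.

\emph{Upper bound.} Suppose that $\cP_c$ contains $n\ge1$ stable positive steady states for some $\kappa$. By Lemma~\ref{lm:reduce}, $\cH\ne\emptyset$, and these steady states correspond to zeros $t_1<\dots<t_n$ of $q=q(\kappa;\cdot)$ in $D_0$ with $q'(t_i)<0$. The polynomial $q$ is negative just to the right of $t_i$ and positive just to the left of $t_{i+1}$, so it has a zero between them. This gives $2n-1$ zeros in $[t_1,t_n]\subset D_0$, and so $2n-1\le N$.

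If $2n\le N$, then $n\le\lfloor N/2\rfloor\le K$. Otherwise $2n-1=N$, and $(\kappa,c)\in\cW$. By Lemma~\ref{lm:reduce}(c), $q$ has no further zero in $I$. Since $q'(t_1)<0$, it follows that $q>0$ on $(a,t_1)$. By Lemma~\ref{lm:witness}, $q(a)\ne0$, so $q(a)>0$. Thus $(\kappa,c)\in\cW\cap\cB$, and $n=\lceil N/2\rceil=K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
If $cap_{pos}(G)=0$, any pair will do. Otherwise, take the parameters constructed for the lower bound above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
We may assume $cap_{pos}(G)\ge1$. The equation $f=0$ at a positive steady state shows that $\beta_2-\alpha_2$ is a negative multiple of $\beta_1-\alpha_1$. So $\dim S=1$, and Theorem~\ref{thm:main} applies. Let $(\kappa,c)\in\cW$. Since $\tau\in\cH$, the set $\cL$ has a single element $\ell$. By \eqref{eq:Ypos} and \eqref{eq:qa}, $q(\kappa;a)$ has the sign of $\beta_{1\ell}-\alpha_{1\ell}$. As $A_\tau>0$, this is the sign of $\beta_{\tau\ell}-\alpha_{\tau\ell}$. The number $\gamma_{\tau2}-\gamma_{\tau1}$ is positive if $\ell=1$ and negative if $\ell=2$. In both cases, therefore, $q(\kappa;a)$ has the sign of $(\gamma_{\tau2}-\gamma_{\tau1})(\beta_{\tau1}-\alpha_{\tau1})$. The last assertion follows from the definition of $\gamma_{\tau j}$.
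\end{proof}

\section{Discussion}\label{sec:dis}
Lemma~\ref{lm:witness} shows that $q(\kappa;a)\ne0$ on all of $\cW$. In \cite[Lemma 7.4]{TZ}, this is proved under the additional hypothesis that every degenerate positive steady state has odd multiplicity, which then has to be verified separately.

Tang and Zhang ask whether a network with $cap_{pos}(G)=3$ can have three nondegenerate positive steady states for two choices of parameters, only one of which gives two stable ones \cite[Section 8]{TZ}. Example~\ref{ex:both} shows that it can. Consequently, the condition in Theorem~\ref{thm:main}(b) cannot in general be decided by testing one arbitrary element of $\cW$. It would be useful to describe, in terms of the reaction coefficients, the networks for which one test is enough.

\end{document}
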